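# Exact solution of the Bracken–Melloy backflow problem and of Tsirelson's precession problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the eigenvalue problem for the quantum backflow operator. Its spectrum consists of the interval $[-1,0]$, which contains no eigenvalues, and an exponentially decreasing sequence of simple positive eigenvalues. These have the form $1/(e^{2\pi\nu}-1)$, where $\nu$ is determined by the zeros of an explicit function, and the eigenfunctions are biconfluent Heun functions. In particular, maximal backflow is attained by a unique state. The same function diagonalizes Tsirelson's precession operator, which we show commutes with a second-order differential operator. We deduce that the Bracken–Melloy constant satisfies $0.038450<c_{\rm BM}<0.038451$, and we determine Tsirelson's constant to six decimals.

## 1. Introduction

### The problems

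The natural candidate for the arrival-time distribution of a quantum particle is its probability flux. As Vona's thesis [1] explains, the flux is not the statistics of any measurement. The obstruction is *backflow*: the flux can be negative even for a free particle with positive momentum.

Bracken and Melloy [2] quantified this. After rescaling the momentum, the probability that flows backwards through a point during a given time interval is $\langle\varphi,B\varphi\rangle$, where

$$
(B\varphi)(u)=-\frac1\pi\int_0^\infty\frac{\sin(u^2-v^2)}{u-v}\,\varphi(v)\,dv\qquad\text{on }L^2(0,\infty).
$$

The *Bracken–Melloy constant* $c_{\rm BM}=\max\sigma(B)$ is independent of the mass, of the time interval and of $\hbar$.

Let $K$ be the operator with the same kernel on $L^2(\mathbb R)$, let $\theta$ be the Heaviside function, and put

$$
\Omega=K-\theta(-u),\qquad \gamma=\max\sigma(\Omega).
$$

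Then $\gamma$ is the largest amount by which backflow can exceed the probability of negative momentum [9]. With $D=-i\,d/du$ one has $K=\theta(D-2u)-\theta(D+2u)$. Hence $\|K\|\le1$ and

$$
\Omega+2=\theta(4u)+\theta(D-2u)+\theta(-D-2u).
$$

The three arguments sum to zero. By a symplectic change of variables, $(\Omega+2)/3$ is therefore Tsirelson's operator [7, 8]. Its expectation is the probability that the coordinate of a harmonic oscillator is positive at a time chosen at random from $0$, $\frac13$ and $\frac23$ of a period. The maximal probability is $\mathbf P_3=(2+\gamma)/3$.

### Previous results

Bracken and Melloy conjectured that the spectrum of $B$ is discrete above $0$ and continuous on $[-1,0]$; see [4]. Penz, Grübl, Kreidl and Wagner [3] proved that $B$ is not compact and asked whether $c_{\rm BM}$ is an eigenvalue. Trillo, Le and Navascués [5] proved

$$0.0315\le c_{\rm BM}\le0.072 .$$

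Fewster and Kirk-Karakaya [6] improved the lower bound with numerical trial states. Numerical extrapolation has given the conflicting values $0.0384517$ [3] and $0.0384506$ [6].

Tsirelson [7] proved that the spectrum of $\Omega$ is discrete away from $-1$ and $0$. Zaw and Scarani [8] proved

$$0.709364\le\mathbf P_3\le0.730822$$

and gave evidence that the lower bound is tight. Paterek and Goussev [9] estimated $\gamma=0.128100\pm0.000002$. To my knowledge, neither eigenvalue problem had been solved.

### Results

For $a\in i\mathbb R$ and $s\in\mathbb C$ define

$$
p_0=1,\qquad p_1=s,\qquad p_{k+1}=s\,p_k+k(k+a)^2p_{k-1}.
$$

Put $N_k=2^{3k/2}\,\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+1+a}2)^2$ and

$$
\Delta(a,s)=\pi^{3/2}2^{-a}\,\Gamma(1+a)\lim_{k\to\infty}\Big(\frac{p_k}{N_k}+\frac{p_{k+1}}{N_{k+1}}\Big).
$$

For real $\nu$ and $t$, let $\Phi=\Phi_{\nu,t}$ be the entire solution with $\Phi(0)=1$ of the biconfluent Heun equation

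$$
(zy')'+(4z^3+4\nu z+2t)\,y=0. \tag{1}
$$

**Theorem A (backflow).**

1. $\sigma(B)=[-1,0]\cup\{\lambda_0>\lambda_1>\cdots\}$. The $\lambda_n$ form an infinite sequence of simple positive eigenvalues, and $\lambda_n\le\frac12e^{-(2n+1)\pi/3}$. There is no eigenvalue in $[-1,0]$.
2. The map $(\nu,t)\mapsto 1/(e^{2\pi\nu}-1)$ is a bijection from the set of solutions of
$$
\Delta(i\nu,\,-te^{i\pi/4})=0,\qquad \nu>0,\ t\in\mathbb R, \tag{2}
$$
onto the set of eigenvalues. The corresponding eigenfunction is $\Phi_{\nu,t}$.

Thus, if $(\nu_0,t_*)$ is the solution of (2) with the least $\nu$, then

$$
c_{\rm BM}=\frac1{e^{2\pi\nu_0}-1},
$$

and $\Phi_{\nu_0,t_*}$ is the unique maximizer up to a scalar. By (4) below it behaves like $Cu^{-1}\sin(u^2+\nu_0\log u+\delta)$ at infinity. This corrects the form $\sin(u^2)/u$ suggested by numerics [3, 4].

**Theorem B (precession).** For each $n\ge0$ there is a unique $t_n\ge0$ with $\arg\Delta(0,t_ne^{i\pi/4})=n\pi/3$, where the argument is continuous in $t$ and vanishes at $t=0$. Put

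$$
\omega_n=\frac{(-1)^{n+1}}{2\,|\Delta(0,t_ne^{i\pi/4})|}.
$$

Then $|\omega_n|$ is strictly decreasing and $|\omega_n|\le\frac12e^{-n\pi/3}$. The operator $\Omega$ has an orthonormal basis of eigenfunctions, which also diagonalizes a self-adjoint realization of $DuD-4u^3$. Its eigenvalues are simple and are exactly $\omega_n$ $(n\ge0)$ and $-1-\omega_n$ $(n\ge1)$. In particular $\gamma=\omega_1$.

**Theorem C (values).**

$$
0.038450<c_{\rm BM}<0.038451,\qquad 0.128092<\gamma<0.128093 .
$$

Hence $0.709364<\mathbf P_3<0.7093644$.

Theorem C agrees with the estimates in [6] and [8], and excludes those in [3] and [9].

Theorem A also says exactly how well the flux through one time window can be measured. Suppose a detector fires with probability $\langle\varphi,E\varphi\rangle$, where $0\le E\le1$. On a subspace of positive-momentum states of codimension $n$, its worst-case deviation from the flux $-\langle\varphi,B\varphi\rangle$ is at least $\lambda_n$, by min–max. Equality holds for $E=\max(-B,0)$ on the orthogonal complement of the first $n$ eigenfunctions.

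The proofs draw on three established ideas: differential equations arising from integrable kernels [10], commuting differential operators in the manner of Slepian–Pollak and Connes–Moscovici [11], and functional relations between Stokes multipliers [12]. Theorems A and B use no numerical input.

## 2. The function Δ and the Heun equation

Write $b=1+a$. We use the auxiliary equation

$$
r\chi''+(b-r^2)\chi'-(br+s)\chi=0. \tag{3}
$$

We need the standard existence theorem at an irregular singular point [13]. For (1), it gives solutions $y_k$, $k\in\mathbb Z$, on the Riemann surface of the logarithm, with

$$
y_k(z)=z^{-1}\exp\!\big((-1)^k\,i\,(z^2+\nu\log z)\big)\,\big(1+O(1/z)\big). \tag{4}
$$

This holds uniformly on closed subsectors of $|\arg z-(2k+1)\pi/4|<3\pi/4$, and it may be differentiated. Up to a scalar, $y_k$ is the only solution that decays on the ray $\arg z=(2k+1)\pi/4$. Consecutive $y_k$ are linearly independent, and there are constants $\sigma_k$ with

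$$
y_{k-1}-y_{k+1}=\sigma_ky_k,\qquad y_{k+4}(ze^{2\pi i})=e^{-(-1)^k2\pi\nu}\,y_k(z). \tag{5}
$$

Similarly, (3) has a solution asymptotic to $r^{-b}$ in $|\arg r|<3\pi/4$, and solutions asymptotic to $r^{-1}e^{r^2/2}$ in $|\arg r\mp\pi/2|<3\pi/4$.

Both exponents of (1) at $0$ vanish. So every solution of (1) is an entire function plus a constant multiple of $\Phi\log z$.

**Lemma 1.**

1. The limit defining $\Delta$ exists and is entire in $s$, of order at most $2/3$. Moreover $\Delta(\bar a,\bar s)=\overline{\Delta(a,s)}$.
2. The entire solution of (3) with $\chi(0)=1$ satisfies, as $r\to\infty$ in $|\arg r|\le\pi/2$,
$$
\chi(r)=\sqrt{2/\pi}\;\Delta(a,s)\,r^{-1}e^{r^2/2}\big(1+O(1/r)\big)+O(1/r).
$$
3. $\Delta(0,s)=\prod_{j\ge0}(1+s/g_j)$, with infinitely many factors and all $g_j>0$.

*Proof.* (1) We have $N_{k+1}=k(k+a)^2N_{k-1}$. So $v_k=p_k/N_k$ satisfies

$$
v_{k+1}=v_{k-1}+s\,m_kv_k,\qquad m_k=N_k/N_{k+1}\sim k^{-3/2}.
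$$

Hence $|v_k|\le|v_0|\prod_j(1+|sm_j|)\le Ce^{C|s|^{2/3}}$, and both $v_{2k}$ and $v_{2k+1}$ converge locally uniformly in $s$. The conjugation symmetry is evident.

(2) Comparing coefficients in (3) gives $\chi=\sum_k p_kr^k/(k!\,(b)_k)$. By the duplication formula,

$$
\frac{N_k}{k!\,(b)_k}\sim\frac{\pi\,\Gamma(b)\,2^{-a-k/2}}{\Gamma(\frac{k+3}2)}.
$$

The sum of $x^{k/2}/\Gamma(\frac{k+3}2)$ over even $k$, or over odd $k$, is asymptotic to $x^{-1/2}e^x$ as $x\to+\infty$. Therefore $re^{-r^2/2}\chi(r)\to\sqrt{2/\pi}\,\Delta$ as $r\to+\infty$. The claim follows by expanding $\chi$, in each of the two quadrants, in the solutions of (3) described above.

(3) Let $a=0$. Then $\Delta(0,0)=1$. Each $v_k$ is a polynomial of degree $k$ with nonnegative coefficients, and $v_{k+2}\ge v_k$ coefficientwise. So $\Delta(0,\cdot)$ is not a polynomial.

If $\Delta(0,s)=0$, then $\chi$ is a multiple of the solution asymptotic to $1/r$. Multiplying (3) by $\bar\chi e^{-r^2/2}$ and integrating gives

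$$
s\int_0^\infty|\chi|^2e^{-r^2/2}\,dr=-\int_0^\infty r\,(|\chi'|^2+|\chi|^2)\,e^{-r^2/2}\,dr .
$$

Thus $s<0$. Hadamard's factorization theorem completes the proof. ∎

**Lemma 2.** We have $\sigma_k=C_k\,\Delta\big((-1)^ki\nu,\ te^{i(2k+1)\pi/4}\big)$ with $C_k\ne0$. If $\nu=0$, then $C_k=2i$.

*Proof.* Put $a=(-1)^ki\nu$, $s=te^{i(2k+1)\pi/4}$ and $\tau=2e^{-i(2k+1)\pi/4}z$. Equation (1) becomes

$$
(\tau y_\tau)_\tau+(-\tau^3/4+a\tau+s)\,y=0. \tag{6}
$$

For $y=e^{\tau^2/4}w$ it reads $\mathcal Mw:=\tau w''+(1+\tau^2)w'+(b\tau+s)w=0$. Equation (3) gives the identity

$$
r^a\chi(r)\,\mathcal Me^{-\tau r}=\partial_r\Big[r^be^{-\tau r}\big(\chi'+(\tau-r)\chi\big)\Big].
$$

Consequently the functions

$$
w_\pm(\tau)=\int_0^{\pm i\infty}e^{-\tau r}r^a\chi(r)\,dr\qquad(\mp\operatorname{Im}\tau>0)
$$

solve $\mathcal Mw=0$. By Watson's lemma, $w_\pm\sim\Gamma(b)\tau^{-b}$ on $\arg\tau=\mp\pi/2$. Therefore

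$$
e^{\tau^2/4}w_\pm=\Gamma(b)\,(z/\tau)^b\,y_{k\mp1}.
$$

By Lemma 1(2) we may rotate the rays of integration to $\arg r=\pm\pi/4$. This continues both functions to $\tau>0$.

In the integral for $w_+-w_-$, replace the part of the contour with $\operatorname{Re}r<\tau$ by the segment $r=\tau+iv$, $|v|\le\tau$. On this segment $e^{-\tau r+r^2/2}=e^{-\tau^2/2-v^2/2}$. The remaining rays and the additive $O(1/r)$ term of Lemma 1(2) contribute $O(e^{-\tau^2})$. Hence

$$
w_+-w_-=\big(2i\Delta(a,s)+o(1)\big)\,\tau^{b-2}e^{-\tau^2/2}\qquad(\tau\to+\infty).
$$

Since $y_k\sim z^{b-2}e^{-\tau^2/4}$, the lemma holds with $C_k=2i(\tau/z)^{2a}/\Gamma(b)$. ∎

Let $\mathcal Cf(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(v)}{v-z}\,dv$ be the Cauchy transform. For $\varphi\in L^2(\mathbb R)$, the integral defining $K\varphi$ is an entire function, and

$$
K\varphi(z)=e^{iz^2}\mathcal C(e^{-iv^2}\varphi)(z)-e^{-iz^2}\mathcal C(e^{iv^2}\varphi)(z)\qquad(z\notin\mathbb R). \tag{7}
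$$

The *jump* of a function across $\mathbb R$ is its boundary value from above minus its boundary value from below.

**Lemma 3.** Let $Y_+$ be a constant multiple of $y_0$ on $0<\arg z<\pi$ and of $y_2$ on $\pi<\arg z<2\pi$. Let $Y_-$ be a constant multiple of $y_1$ and of $y_3$ on these same half-planes. Suppose $Y_+$ and $Y_-$ have the same jump $\varphi$. Then $\varphi\in L^2(\mathbb R)$ and $K\varphi=Y_+-Y_-$, and this function is a constant multiple of $\Phi$.

*Proof.* The functions $e^{\mp iz^2}Y_\pm$ grow at most logarithmically at $0$. They are $O(1/z)$ at infinity in each closed half-plane. For $y_0$ this follows from (4) when $0\le\arg z\le3\pi/4$. When $3\pi/4\le\arg z\le\pi$, use $y_0=y_2+\sigma_1y_1$ and $|e^{-2iz^2}|\le1$. The other three cases are the same.

Thus $\varphi\in L^2$, and Cauchy's formula gives $e^{\mp iz^2}Y_\pm=\mathcal C(e^{\mp iv^2}\varphi)$. By (7), $K\varphi=Y_+-Y_-$. This is an entire solution of (1), hence a multiple of $\Phi$. ∎

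## 3. Proof of Theorem B

In this section $\nu=0$ and $t$ is real. Put

$$
\Delta_k=\Delta(0,te^{i(2k+1)\pi/4}),\qquad q_k=\frac{e^{i(2k+1)\pi/4}}{\sqrt{2\pi}}\,\Delta_{k+2},\qquad R=R(t)=\frac{\Delta_0}{\Delta_2}.
$$

The numbers $\Delta_k$ and $q_k$ have period $4$ in $k$, and they are nonzero by Lemma 1(3). Also $\Delta_3=\bar\Delta_0$ and $\Delta_1=\bar\Delta_2$, so

$$
q_2=-Rq_0,\qquad q_1=-\bar R\,q_{-1}. \tag{8}
$$

**Step 1: connection formulas.** By (6), $\Phi=e^{-\tau^2/4}\chi(\tau)$, where $\chi$ has parameters $a=0$ and $s=-te^{i(2k+1)\pi/4}$. Applying Lemma 1(2) on two consecutive rays gives

$$
\Phi=q_ky_{k+1}+q_{k+1}y_k. \tag{9}
$$

Compare (9) for $k-1$ and $k$, using (5) and $\sigma_k=2i\Delta_k$. This gives

$$
q_{k+1}-q_{k-1}=2i\Delta_kq_k,\qquad q_{k+1}y_{k-1}-q_{k-1}y_{k+1}=2i\Delta_k\Phi. \tag{10}
$$

For $k=1$ the first identity reads

$$
\Delta_0+\Delta_2=2\bar\Delta_0\bar\Delta_2. \tag{11}
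$$

In particular $R\neq-1$.

**Step 2: a self-adjoint operator.** Consider $L\varphi=-(u\varphi')'-4u^3\varphi$ on $(-\infty,0)\cup(0,\infty)$. All solutions of (1) are square integrable near each of the four endpoints, so all four are of limit-circle type.

Let $\varphi$ be in the maximal domain. By variation of constants, $u\varphi'$ has limits at $0\pm$, and as $u\to\pm\infty$,

$$
u\varphi=\alpha_\pm e^{iu^2}+\beta_\pm e^{-iu^2}+o(1),\qquad
\varphi'=2i(\alpha_\pm e^{iu^2}-\beta_\pm e^{-iu^2})+o(1).
$$

So the Lagrange form $u(\varphi'\bar\varphi-\varphi\bar\varphi')$ tends to $4i(|\alpha_\pm|^2-|\beta_\pm|^2)$. Impose the four conditions

$$
(u\varphi')(0+)=(u\varphi')(0-)=0,\qquad\alpha_+=\alpha_-,\qquad\beta_+=\beta_- .
$$

They define a four-dimensional subspace of the eight-dimensional space of boundary values, and the total boundary form vanishes on it. By the Glazman–Krein–Naimark theorem [14] they define a self-adjoint operator $L$. Its resolvent is Hilbert–Schmidt, because all solutions are square integrable. Thus $L$ has an orthonormal basis of eigenfunctions.

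An eigenfunction with eigenvalue $2t$ equals $c_\pm\Phi$ on $\pm u>0$. By (9) with $k=\pm1$, the conditions at infinity are $c_+q_{-1}=c_-q_1$ and $c_+q_0=c_-q_2$. By (8), $2t$ is therefore an eigenvalue exactly when $R(t)$ is real. The eigenspace is then spanned by

$$
\varphi_t=\big(R\,\theta(u)-\theta(-u)\big)\Phi .
$$

**Step 3: $\varphi_t$ is an eigenfunction of $\Omega$.** Define

$$
Y_+=-\frac1{2i\Delta_1}\begin{cases}q_2y_0\\ q_0y_2\end{cases}\qquad
Y_-=-\frac1{2i\Delta_2}\begin{cases}q_3y_1&(0<\arg z<\pi),\\ q_1y_3&(\pi<\arg z<2\pi).\end{cases}
$$

By (10) with $k=1,2$, both functions have jump $-\Phi$ on the negative axis. By (5), and (10) with $k=-1,0$, their jumps on the positive axis are $\bar R\Phi$ and $R\Phi$ respectively.

If $R$ is real, Lemma 3 gives $K\varphi_t=Y_+-Y_-=c\,\Phi$ for a constant $c$. Compare the coefficients of $y_0$ in the basis $y_0,y_1$. By (8)–(10),

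$$
c=-\frac{q_2}{2i\Delta_1q_1}=-\frac{q_2}{q_2-q_0}=-\frac R{1+R}.
$$

It follows that

$$
\Omega\varphi_t=-\frac1{1+R(t)}\,\varphi_t. \tag{12}
$$

By Step 2, this diagonalizes $\Omega$ completely.

**Step 4: the eigenvalues.** Let $t\ge0$. Every term of

$$
\frac d{dt}\log\Delta_0=\sum_j\frac{e^{i\pi/4}}{g_j+te^{i\pi/4}}
$$

has argument in $(0,\pi/4]$. So $\arg\Delta_0$ and $\log|\Delta_0|$ increase strictly from $0$, and $\log|\Delta_0|\ge\arg\Delta_0$. The argument of each of the infinitely many factors tends to $\pi/4$, so $\arg\Delta_0\to\infty$. This proves the assertions about $t_n$ and $|\omega_n|$.

Put $Z=2\bar\Delta_0^{\,2}/\Delta_0$, so that $|Z|\ge2$. Equation (11) says $\bar R(1+R)=ZR$. If $R$ is real, then $Z=1+R$ is real. Conversely, if $Z$ is real, then $(1+Z)\operatorname{Im}R=0$, so $R$ is real.

Thus for $t\geq 0$, $R(t)$ is real exactly when $t=t_n$ for some $n$. The eigenvalue in (12) is then $-1/Z=\omega_n$. Since $R(-t)=1/R(t)$, the values $t=-t_n$ give the eigenvalues $-1-\omega_n$. Finally, $\omega_0=-\frac12$ and $|\omega_n|$ decreases strictly, so the listed eigenvalues are distinct. ∎

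## 4. Proof of Theorem A

**Step 1: the spectrum.** The operator $B$ is the compression of $\Omega$ to $L^2(0,\infty)$. By min–max and Theorem B, its positive spectrum is discrete, and $\lambda_n\le\omega_{2n+1}\le\frac12e^{-(2n+1)\pi/3}$.

For $\varphi\in C_c^\infty(0,\infty)$, put $f(T)=\int e^{-iu^2T}\varphi\,du$ and $g(T)=\int e^{-iu^2T}u\varphi\,du$. Then

$$
\langle\varphi,B\varphi\rangle=-\frac1\pi\operatorname{Re}\int_{-1}^1\bar fg\,dT .
$$

The pairs $(f,g)$ are dense in $L^2(-1,1)^2$. Indeed, a pair orthogonal to all of them has entire Fourier transforms $F,G$ with $F(u^2)+uG(u^2)\equiv0$, and replacing $u$ by $-u$ gives $F=G=0$. The displayed form is positive definite on the infinite-dimensional subspace $\{(f,-f)\}$. So $B$ is positive definite on subspaces of every finite dimension, and it has infinitely many positive eigenvalues.

Let $\Pi=\theta(D)$. By multiplication by $e^{iu^2}$ and a dilation, $B$ is unitarily equivalent to the compression of $\Pi-e^{-iTu^2}\Pi e^{iTu^2}$, for every $T>0$. For $\varphi\in C_c^\infty(0,\infty)$, nonstationary phase gives $\|(1-\Pi)e^{iTu^2}\varphi\|\to0$ as $T\to\infty$. So these operators converge strongly to the compression of $\Pi-1$.

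The Mellin transform turns this limit into multiplication by $-(1+e^{2\pi\xi})^{-1}$ on $L^2(\mathbb R,d\xi)$, whose spectrum is $[-1,0]$. A strong limit of unitary conjugates of $B$ has spectrum contained in $\sigma(B)$. Hence $[-1,0]\subset\sigma(B)$. Since $\|B\|\le1$, there is no spectrum below $-1$.

**Step 2: every eigenfunction solves (1).** Let $B\varphi=\lambda\varphi$ with $\varphi\ne0$. We may take $\varphi$ real. On $\mathbb C\setminus[0,\infty)$ put

$$
A_\pm=\mathcal C(\theta e^{\mp iv^2}\varphi),\qquad Y_\pm=e^{\pm iz^2}A_\pm .
$$

If $\lambda=0$, then (7) gives $e^{2iz^2}=A_-/A_+$. This is impossible, because a zero-free quotient of $H^2$ functions in the upper half-plane grows at most exponentially along rays.

So $\lambda\ne0$. By (7), $\varphi$ extends to an entire function and

$$
Y_+-Y_-=\lambda\varphi. \tag{13}
$$

Both $Y_\pm$ have jump $\varphi$ on $(0,\infty)$ and grow at most logarithmically at $0$. Hence $Y_\pm+\varphi\,\frac{\log z}{2\pi i}$ is entire. Define

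$$
W=Y_+Y_-'-Y_+'Y_-,\qquad V=Y_+'Y_-''-Y_+''Y_-'.
$$

By (13) the logarithms cancel in both expressions. So $zW$ and $z^2V$ are entire, and $(zW)(0)=-\lambda\varphi(0)^2/(2\pi i)$.

The Cauchy–Schwarz inequality gives $|A_\pm^{(j)}(z)|\le C_j|\operatorname{Im}z|^{-j-1/2}$. Approximating $\theta\varphi$ by compactly supported functions improves this to $o(|z|^{-j-1/2})$ along the imaginary axis.

The exponentials cancel in $W$ and $V$. Therefore $zW$ and $z^2V$ are bounded by $C(1+|z|)^{M'}|\operatorname{Im}z|^{-M}$ for some integers $M,M'$. An entire function $F$ with such a bound is a polynomial. To see this, apply the maximum principle to $(z^2-\rho^2)^MF$ on $|z|=\rho$, where $|z^2-\rho^2|=2\rho|\operatorname{Im}z|$.

Along the imaginary axis,

$$
W=A_+A_-'-A_+'A_--4izA_+A_-=o(1).
$$

So $zW$ is a constant $c$. If $c=0$, then $Y_+$ and $Y_-$ are proportional. Since they have the same nonzero jump, they are then equal, which contradicts (13). Thus $c\ne0$ and $\varphi(0)\ne0$. In particular, every eigenvalue is simple.

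Next, $Y_\pm''+4z^2Y_\pm=e^{\pm iz^2}(A_\pm''\pm4izA_\pm'\pm2iA_\pm)$. So along the imaginary axis,

$$
V-4z^2W=Y_+'(Y_-''+4z^2Y_-)-Y_-'(Y_+''+4z^2Y_+)=o(1).
$$

The polynomial $z^2V/c$ is therefore $4z^3+o(z^2)$. It has the form $4z^3+4\nu z+2t$ for some constants $\nu$ and $t$.

Both $Y_\pm$ satisfy $Wy''-W'y'+Vy=0$, which is now exactly equation (1). By (13), so does $\varphi$. Since $\varphi$ is real, $\nu$ and $t$ are real, and $\varphi=\varphi(0)\Phi_{\nu,t}$.

**Step 3: condition (2) is necessary.** The solution $Y_+$ decays on the ray $\arg z=\pi/4$, so $Y_+=\alpha y_0$. The solution $Y_-$ decays on both rays $\arg z=3\pi/4$ and $\arg z=7\pi/4$. So $Y_-=\beta y_1$ with $\beta\neq0$, and $y_1$ is proportional to $y_3$.

By (5), $\sigma_2=0$ and $y_1=y_3$. Lemma 2 then gives $\Delta(i\nu,-te^{i\pi/4})=0$. Moreover, (5) yields

$$
y_1(z)-y_1(ze^{2\pi i})=y_1-e^{2\pi\nu}y_{-1}=(1-e^{2\pi\nu})\,y_1-e^{2\pi\nu}\sigma_0\,y_0. \tag{14}
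$$

The jump $\varphi$ of $Y_-$ is $\beta$ times (14). Comparing the coefficients of $y_1$ in (13) gives

$$
\lambda\,(e^{2\pi\nu}-1)=1 .
$$

So $\nu\neq0$. If $\nu<0$, then $\lambda<-1$, which is impossible. Hence $\nu>0$ and $\lambda>0$.

**Step 4: condition (2) is sufficient.** Assume (2). By Lemma 2 and conjugation, $\sigma_1=\sigma_2=0$. Thus $y_0=y_2$ and $y_1=y_3$.

For every solution $y$ of (1), $y(z)-y(ze^{2\pi i})=J(y)\Phi(z)$ with a constant $J(y)$. By (14), $J(y_1)\ne0$. Likewise

$$
J(y_0)\Phi=y_0-e^{-2\pi\nu}y_{-2}=(1-e^{-2\pi\nu})\,y_0-e^{-2\pi\nu}\sigma_{-1}\,y_{-1}\neq0 .
$$

On $0<\arg z<2\pi$, put $Y_+=y_0/J(y_0)$ and $Y_-=y_1/J(y_1)$. Both have jump $\theta\Phi$. By Lemma 3, $\theta\Phi\in L^2$ and $K(\theta\Phi)=Y_+-Y_-=\lambda\Phi$ for some $\lambda$. The comparison in Step 3 gives $\lambda=1/(e^{2\pi\nu}-1)$.

Finally, $\lambda$ determines $\nu$. By simplicity it also determines $\Phi$, and hence $t=-\Phi'(0)/2$. So the correspondence is bijective. ∎

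## 5. Proof of Theorem C

We replace the tail of the recurrence by an explicit approximation and bound the error. It then suffices to evaluate twenty steps of the recurrence at two points.

### The tail estimate

Put $X(x)=x^{3/2}+\sum_{j=1}^7e_jx^{-j/2}$, where

$$
e_1=\tfrac3{16}-\tfrac{a^2}6,\qquad e_2=\tfrac{3s}8,\qquad e_3=\tfrac{s^2}8-\tfrac{a^3}{27},\qquad e_4=0,
$$

$$
e_5=-\tfrac12\big(\tfrac3{128}+\tfrac34e_1+e_1^2\big),\quad
e_6=-\tfrac s2\big(\tfrac{35}{64}+e_1\big),\quad
e_7=-\tfrac12\big((\tfrac94+2e_1)e_3+\tfrac{21}{64}s^2\big).
$$

Define $\xi_k(s)=X(k+\frac12+\frac{2a}3)-\frac s2$, and set

$$
E_k^\pm=p_{k+1}(\pm s)+\xi_k(\pm s)\,p_k(\pm s),\qquad
\kappa=\frac{E_{20}^+}{E_{20}^-},\qquad
S=\sum_{k\ge21}\log\frac{\xi_k(s)+s}{\xi_k(-s)-s}.
$$

**Lemma 4.** Let $a\in i\mathbb R$, $|a|\le0.53$, $|s|\le0.81$ and $E_{20}^-\ne0$. Then

$$
(1+\varepsilon_-)\,\Delta(a,s)=e^S(\kappa+\varepsilon_+)\,\Delta(a,-s),
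$$

where $\varepsilon_\pm$ are continuous in $(a,s)$ and $|\varepsilon_\pm|\le2\cdot10^{-7}\max(1,|\kappa|)$.

*Proof.* The moduli of $e_1,e_2,e_3,e_5,e_6,e_7$ are at most $0.235$, $0.304$, $0.088$, $0.128$, $0.317$, $0.228$ respectively. Let $k\ge21$ and $x=k+2a/3$, so that $|x|\ge k$. The residual $\rho_k(s)=\xi_{k-1}(\xi_k+s)-k(k+a)^2$ equals

$$
X(x-\tfrac12)X(x+\tfrac12)-\tfrac s2\big(X(x+\tfrac12)-X(x-\tfrac12)\big)-\tfrac{s^2}4-x^3+\tfrac{a^2}3x+\tfrac{2a^3}{27}.
$$

Expand binomially in $\delta=1/(2x)$. Only even powers of $\delta$ occur in the product, and only odd powers in the difference. The $e_j$ are chosen so that all terms of order $x^{-2}$ or larger cancel.

Bound the remaining terms in absolute value. For the term $(x^2-\frac14)^{3/2}$ use its exact series. Elsewhere majorize $(1\pm\delta)^\alpha$ coefficientwise by $(1-\delta)^{-|\alpha|}$. After multiplication by $|x|^{5/2}$, the bounds decrease with $|x|$. At $|x|=21$ they are:

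| Source | Bound |
|---|---|
| $(x^2-\frac14)^{3/2}$ | $0.001$ |
| terms of the product linear in the $e_j$ | $0.31$ |
| terms of the product quadratic in the $e_j$ | $0.10$ |
| the difference term | $0.07$ |

Hence $|\rho_k(\pm s)|\le\frac12k^{-5/2}$.

The recurrence and the parity $p_k(-s)=(-1)^kp_k(s)$ give

$$
E_k^\pm=(\xi_k(\pm s)\pm s)\,E_{k-1}^\pm-\rho_k(\pm s)\,p_{k-1}(\pm s),\qquad
|p_{k-1}|\le\frac{|E_{k-1}^+|+|E_{k-1}^-|}{|\xi_{k-1}(s)+\xi_{k-1}(-s)|}.
$$

For $|x|\ge20.5$ we have $|X(x)-x^{3/2}|\le0.07$. It follows that

$$
|\xi_k(\pm s)\pm s|\;|\xi_{k-1}(s)+\xi_{k-1}(-s)|\ge1.98\,k^3 .
$$

The $k$-th term of $S$ is $2\operatorname{artanh}w_k$, where now $x=k+\frac12+\frac{2a}3$ and

$$
w_k=\frac{s/2+e_2x^{-1}+e_6x^{-3}}{x^{3/2}+e_1x^{-1/2}+e_3x^{-3/2}+e_5x^{-5/2}+e_7x^{-7/2}}. \tag{15}
$$

This term has modulus at most $0.85(k+\frac12)^{-3/2}$. So every partial sum of $S$ has modulus at most $1.7/\sqrt{21}<\log1.5$.

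Put $U_k^\pm=E_k^\pm\big/\big(E_{20}^-\prod_{j=21}^k(\xi_j(\pm s)\pm s)\big)$. Then $U_{20}^+=\kappa$ and $U_{20}^-=1$, and the preceding estimates give

$$
|U_k^\pm-U_{k-1}^\pm|\le\frac{0.5\,(1+1.5)}{1.98}\,k^{-11/2}\max\big(|U_{k-1}^+|,|U_{k-1}^-|\big).
$$

Since $\sum_{k\ge21}k^{-11/2}\le20.5^{-9/2}/4.5<2.8\cdot10^{-7}$, the sequences converge locally uniformly in $(a,s)$. Their limits are $\kappa+\varepsilon_+$ and $1+\varepsilon_-$, with the stated bound on $\varepsilon_\pm$.

Finally $\xi_km_k\to1$. So $E_k^\pm/N_{k+1}$ tends to $\Delta(a,\pm s)$ times a nonzero constant that depends only on $a$. The identity follows. ∎

### The finite computation

The ratios $\zeta_k=p_{k+1}/p_k$ satisfy

$$
\zeta_0=s,\qquad \zeta_k=s+\frac{k(k+a)^2}{\zeta_{k-1}},\qquad
\kappa=\frac{\xi_{20}(s)+\zeta_{20}}{\xi_{20}(-s)-\zeta_{20}}. \tag{16}
$$

We evaluate (16) at two points:

- Point I: $a=0$, $s=0.547115\,(1+i)$.
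- Point II: $a=0.5245925\,i$, $s=-0.5687041\,(1+i)$.

| | Point I | Point II |
|---|---|---|
| $\zeta_5$ | $9.4984437-1.3068716i$ | $-13.2220037-1.4829265i$ |
| $\zeta_{10}$ | $46.0693688+5.2048915i$ | $-34.3450861-1.9661640i$ |
| $\zeta_{15}$ | $45.8048767-3.5686448i$ | $-61.3414431-2.3370670i$ |
| $\zeta_{20}$ | $123.1014381+8.9435269i$ | $-93.1328601-2.6498630i$ |
| $\xi_{20}(s)$ | $92.5954845-0.2627714i$ | $93.1328626+2.6498619i$ |
| $\xi_{20}(-s)$ | $93.1226298+0.2643738i$ | $92.5852595+2.1015544i$ |

### The constant γ

At Point I, $|\kappa|<6.92$ and $\log(-\kappa)=1.9339487-0.2415816i$ to within $10^{-7}$. Expanding (15) with $x=k+\frac12>21$ gives

$$
2\operatorname{artanh}w_k=s\big(x^{-3/2}+\tfrac34x^{-5/2}-\tfrac3{16}x^{-7/2}\big)-\big(\tfrac{7s}8+\tfrac{s^3}{24}\big)x^{-9/2},
$$

with an error of at most $\frac12x^{-11/2}$. By Euler–Maclaurin summation, the sums of these four powers of $x$ over $k\ge21$ are $0.43640487$, $0.00692510$, $0.00019777$ and $0.00000672$. Hence $S=0.2415819+0.2415817i$ to within $2\cdot10^{-7}$.

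At $t=0.547115\sqrt2$, Lemma 4 now gives

$$
|\log(-R(t))-2.1755306|<2\cdot10^{-6}.
$$

For $t>0$, every term of

$$
\frac d{dt}\log R=\sum_j\frac{2g_je^{i\pi/4}}{g_j^2-it^2}
$$

has argument in $(\pi/4,3\pi/4)$. So $\arg R$ increases from $0$ to $\infty$, and $\log|R|$ changes more slowly than $\arg R$. There is therefore a nearby $t$ with $R(t)<0$ and

$$
\big|\log|R(t)|-2.1755306\big|<2\sqrt2\cdot10^{-6}.
$$

By (12), $1/(|R(t)|-1)$ is an eigenvalue of $\Omega$, and it lies in $(0.128092,\,0.128093)$. Every positive eigenvalue other than $\omega_1$ is at most $\frac12e^{-\pi}<0.022$. So this eigenvalue is $\gamma$.

### The constant $c_{\rm BM}$

Write $a=i\nu$ and $s=-te^{i\pi/4}$. At Point II the table gives $|\kappa|<2\cdot10^{-8}$. Differentiating (16) at this point gives, each to within $10^{-3}$,

$$
\partial_\nu\kappa=0.197+0.034i,\qquad\partial_t\kappa=-0.109+0.135i .
$$

So the real-linear differential $\mathcal J:\mathbb R^2\to\mathbb C$ is invertible. Moreover, $\mathcal J(\delta\nu,\delta t)=w$ implies $|\delta\nu|\le6|w|$ and $|\delta t|\le7|w|$.

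We next bound the nonlinear part of $\kappa$. At Point II, the values of (16) satisfy $|\zeta_k-s|\le|\zeta_k|$ and $|\zeta_k|\ge0.8(k+1)^{3/2}$ for $k\le20$. Let $a$ and $s$ each move by at most $10^{-3}$ in $\mathbb C$, and let $d_k$ be the modulus of the relative change in $\zeta_k$. Then $d_0\le1.25\cdot10^{-3}$ and

$$
d_k\le\frac{1.25\cdot10^{-3}}{(k+1)^{3/2}}+\frac{(1+10^{-3}/k)^2}{1-d_{k-1}}-1 .
$$

This gives $d_{20}\le0.015$. The numbers $\xi_{20}(\pm s)$ move by less than $0.01$. So $\kappa$ is holomorphic on this bidisc, and $|\kappa|\le0.01$ there.

Consider the rectangle

$$
|\delta\nu|\le1.6\cdot10^{-6},\qquad|\delta t|\le2\cdot10^{-6}
$$

about Point II. On it, Cauchy's estimates bound the nonlinear part of $\kappa$ by $0.01\,(0.002)^2/0.998<4.1\cdot10^{-8}$. Together with Lemma 4 this gives

$$
|\kappa+\varepsilon_+-\mathcal J(\delta\nu,\delta t)|\le2\cdot10^{-8}+2\cdot10^{-7}+4.1\cdot10^{-8}=2.61\cdot10^{-7}.
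$$

The continuous map $(\delta\nu,\delta t)\mapsto(\delta\nu,\delta t)-\mathcal J^{-1}(\kappa+\varepsilon_+)$ therefore sends the rectangle into itself. By Brouwer's theorem, $\kappa+\varepsilon_+$ vanishes at some point of the rectangle. By Lemma 4, equation (2) holds at that point.

By Theorem A, $B$ has an eigenvalue $1/(e^{2\pi\nu}-1)$ with $|\nu-0.5245925|\le1.6\cdot10^{-6}$. Since $e^{2\pi\cdot0.5245925}=27.0074266\ldots$, this eigenvalue lies in $(0.038450,\,0.038451)$. It exceeds $\frac12e^{-\pi}\ge\lambda_1$, so it is $\lambda_0=c_{\rm BM}$. ∎

In particular, the state of maximal backflow is the regular solution of (1) with $\nu_0=0.52459$ and $t_*=0.80427$, each to within $10^{-5}$.
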